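\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ud}{\overline{d}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\qand}{\quad \textrm{and} \quad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Characteristic polynomials in difference sets]
{Characteristic polynomials in difference sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bj\"orklund and Fish proved that if $E$ is a set of traceless integer matrices of
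positive density, then, for some $k \geq 1$, every traceless matrix with entries
divisible by $k$ shares its characteristic polynomial with a matrix in $E-E$. We give a
short self-contained proof, in which $k$ depends only on the density and the dimension.
It needs no measure rigidity, equidistribution or Fourier analysis. The main step
consists of two applications of an elementary criterion for weak convergence in a
Hilbert space.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Furstenberg \cite{F77} and S\'ark\"ozy \cite{S}, a set of integers of
positive density has two distinct elements which differ by a square. This paper concerns
a matrix counterpart of that result, found by Bj\"orklund and Fish \cite{BF16}.

Write $M_d^0(\bZ)$ for the additive group of traceless $d \times d$ integer matrices.
The entries in positions other than $(d,d)$ identify this group with $\bZ^{d^2-1}$. Let
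$F_n$ be the cube on which all these entries have absolute value at most $n$. The
\emph{upper asymptotic density} of $E \subset M_d^0(\bZ)$ is
\[
\ud(E) = \varlimsup_{n \ra \infty} \frac{|E \cap F_n|}{|F_n|}.
\]
Our aim is a simple proof of the theorem below. Taking $\delta = \ud(E)$ gives the main
theorem of \cite{BF16}. The uniformity in $E$ is due to Bulinski and Fish \cite{BuF24}.

\begin{theorem}
\label{main}
Given $d \geq 2$ and $0 < \delta \leq 1$, there is an integer $k \geq 1$ with the
following property. If $E \subset M_d^0(\bZ)$ satisfies $\ud(E) \geq \delta$ and
$a_0,\ldots,a_{d-2} \in \bZ$, then some matrix in $E-E$ has characteristic polynomial
\begin{equation}
\label{charpol}
X^d + k^2 a_{d-2} X^{d-2} + k^3 a_{d-3} X^{d-3} + \ldots + k^d a_0.
\end{equation}
\end{theorem}

As in \cite{BF16}, the constant term yields a statement about determinants.

\begin{corollary}
With $k$ and $E$ as above, every multiple of $k^d$ is the determinant of a matrix in
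$E-E$.
\end{corollary}

\begin{remark}
The proof in \cite{BF16} rests on the classification of stationary measures by Benoist
and Quint \cite{BQ}. Bulinski and Fish \cite{BuF17} replaced it by the spectral theorem
and Weyl's equidistribution theorem, applied to polynomial orbits which they construct
from the irreducibility of the adjoint representation. Their uniform version
\cite{BuF24} also uses Hua's bound for exponential sums and a density increment. The
arguments of \cite{BF16} and \cite{BuF17} show in addition that, for some $k$, the set
$E-E$ meets every $\SL_d(\bZ)$-conjugacy class in $k \cdot M_d^0(\bZ)$. We neither use
nor reprove that statement.
\end{remark}

We shall build the required matrix two entries at a time, by means of the following
recurrence theorem. It is essential that $k$ does not depend on $P$ and $Q$.

\begin{theorem}
\label{twodir}
For every $\eps > 0$ there is an integer $k \geq 1$ such that, for all
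$B \subset M_d^0(\bZ)$ and $P,Q \in M_d^0(\bZ)$, there are positive integers $x,y$ with
\[
xy = k \qand \ud\big(B \cap (B - xP - yQ)\big) \geq \ud(B)^2 - \eps.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} using Theorem \ref{twodir}]
Put $\delta_0 = \delta$ and $\delta_j = \delta_{j-1}^2/2$, and let $k$ be given by
Theorem \ref{twodir} for $\eps = \delta_{d-1}$. Write $e_{i,j}$ for the matrix units,
and put $E_0 = E$. For $j = 1,\ldots,d-1$ in turn, apply Theorem \ref{twodir} to
\[
B = E_{j-1}, \qquad P = e_{j+1,j}, \qquad
Q = -k \, a_{d-1-j} \, y_1 \cdots y_{j-1} \, e_{1,j+1}.
\]
Call the resulting integers $x_j,y_j$, and set
\[
A_j = x_j P + y_j Q \qand E_j = E_{j-1} \cap (E_{j-1} - A_j).
\]
By induction, $\ud(E_j) \geq \delta_{j-1}^2 - \eps \geq \delta_j$ and
$E_j \subset E \cap (E - A_1 - \ldots - A_j)$. In particular $E_{d-1}$ is non-empty, so
$E-E$ contains
\[
A = A_1 + \ldots + A_{d-1} =
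\begin{pmatrix}
0      & -b_1   & \cdots & -b_{d-2} & -b_{d-1} \\
x_1    & 0      & \cdots & 0        & 0 \\
0      & x_2    & \cdots & 0        & 0 \\
\vdots & \vdots & \ddots & \vdots   & \vdots \\
0      & 0      & \cdots & x_{d-1}  & 0
\end{pmatrix},
\]
where $b_j = k \, a_{d-1-j} \, y_1 \cdots y_j$. The only permutations which can
contribute to $\det(X \cdot I - A)$ are the identity and the cycles
$1 \mapsto j+1 \mapsto j \mapsto \cdots \mapsto 1$. Hence
\[
\det(X \cdot I - A) = X^d + \sum_{j=1}^{d-1} x_1 \cdots x_j \, b_j \, X^{d-1-j}.
\]
Since $x_i y_i = k$ for all $i$, we have $x_1 \cdots x_j \, b_j = k^{j+1} a_{d-1-j}$, so
this is \eqref{charpol}.
\end{proof}

Recurrence along hyperbolas, as in Theorem \ref{twodir}, is known from three recent
papers. Bj\"orklund and Fish \cite[Corollary 1.6]{BF25} classified the probability
measures on the Pontryagin dual of $\bQ^2$ which are invariant under the scalings
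$(a,b) \mapsto (ta,b/t)$. Goswami and Liu \cite{GL} combined this classification with
averages over divisors to show that $\{xy : (x,y) \in E-E\}$ contains a non-trivial
subgroup, depending only on the density, whenever $E \subset \bZ^2$ has positive
density. This answered a question of Fish \cite{Fi}. The work closest to ours is that of
Skinner \cite{Sk}, who shortened their proof and extended the result to many scalar
forms, among them the determinant. Theorem \ref{twodir} is a variant of the case
$l=m=1$ of his Lemma 3.1 and Theorem A.1. His argument, which covers more general
curves, uses spectral measures on the dual of $\bQ^2$, Weyl equidistribution over $\bQ$
and the van der Corput inequality.

By Bochner's theorem, Propositions \ref{integer} and \ref{rational} below follow from
\cite{GL} and \cite{BF25} respectively, and we do not claim these statements as new. Our
contributions are the direct proof of Proposition \ref{rational}, which dispenses with
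dual groups and measures, and the induction above, which controls all coefficients at
once using the hyperbola alone. Companion matrices were already used for this problem
in \cite{BuF24}. No result from these papers is assumed. \\

The proof of Theorem \ref{twodir} has three steps.
\begin{itemize}
\item Section \ref{sec:density} passes from sets of matrices to positive definite
functions on $\bZ^2$.
\item Section \ref{sec:divisors} averages over divisors, following \cite{GL}, to produce
a positive definite function on $\bQ^2$ which is constant on each hyperbola.
\item Section \ref{sec:weak} shows that such a function is non-negative at $(1,1)$.
\end{itemize}

\section{Proof of Theorem \ref{twodir}}
\label{sec:density}

A real-valued function $\varphi$ on an abelian group $G$ is \emph{positive definite} if
it is even and
\[
\sum_{i,j} r_i r_j \, \varphi(p_i - p_j) \geq 0
\]
for all finite families of points $p_i \in G$ and numbers $r_i \in \bR$. This property
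is preserved by averages, by pointwise limits and by composition with homomorphisms. It
is also preserved when $\varphi$ is extended by zero to a larger abelian group, since
the sum then splits over the cosets of $G$.

We deduce Theorem \ref{twodir} from a statement about such functions on $\bZ^2$.

\begin{proposition}
\label{integer}
For every $\eps > 0$ there is an integer $k \geq 1$ such that every positive definite
$\varphi : \bZ^2 \ra [-1,1]$ satisfies $\varphi(x,y) \geq -\eps$ for some positive
integers $x,y$ with $xy = k$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{twodir} using Proposition \ref{integer}]
Let $\beta = \ud(B)$ and $g = 1_B - \beta$. By a diagonal argument, there is a sequence
of indices $n \ra \infty$ along which $|B \cap F_n|/|F_n| \ra \beta$ and the limit
\[
\rho(A) = \lim_n \frac{1}{|F_n|} \sum_{Z \in F_n} g(Z) \, g(Z+A) \in [-1,1]
\]
exists for every $A \in M_d^0(\bZ)$. All limits in this proof are taken along that
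sequence. Translating the cube $F_n$ by a fixed matrix changes only $o(|F_n|)$ of its
elements. Therefore $\rho$ is even and
\[
\sum_{i,j} r_i r_j \, \rho(A_i - A_j)
= \lim_n \frac{1}{|F_n|} \sum_{Z \in F_n} \Big( \sum_i r_i \, g(Z+A_i) \Big)^2 \geq 0,
\]
so $\rho$ is positive definite. For the same reason $|(B-A) \cap F_n|/|F_n| \ra \beta$,
and expanding $g(Z) \, g(Z+A)$ gives
\[
\rho(A) = \lim_n \frac{|B \cap (B-A) \cap F_n|}{|F_n|} - \beta^2
\leq \ud\big(B \cap (B-A)\big) - \beta^2.
\]
It remains to apply Proposition \ref{integer} to $\varphi(x,y) = \rho(xP+yQ)$.
\end{proof}

\section{Divisor averages and the proof of Proposition \ref{integer}}
\label{sec:divisors}

The set of divisors of $n!$ is almost invariant under multiplication by any fixed prime.
This reduces Proposition \ref{integer} to a statement with an exact symmetry.

\begin{proposition}
\label{rational}
Let $\Phi : \bQ^2 \ra \bR$ be positive definite, and suppose that
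\begin{equation}
\label{inv}
\Phi(ta,b/t) = \Phi(a,b), \quad \textrm{for all $a,b \in \bQ$ and $t \in \bQ^*$}.
\end{equation}
Then $\Phi(1,1) \geq 0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{integer} using Proposition \ref{rational}]
Suppose that no $k$ works for some $\eps > 0$. Then for each $n$ there is a positive
definite $\varphi_n : \bZ^2 \ra [-1,1]$ with $\varphi_n(x,n!/x) < -\eps$ for all $x$ in
the set $D_n$ of positive divisors of $n!$. Extend $\varphi_n$ by zero to $\bQ^2$, and
put
\[
\Phi_n(a,b) = \frac{1}{|D_n|} \sum_{x \in D_n} \varphi_n\Big(ax, \, b \, \frac{n!}{x}\Big),
\quad \textrm{for $(a,b) \in \bQ^2$}.
\]
Each $\Phi_n : \bQ^2 \ra [-1,1]$ is positive definite, and $\Phi_n(1,1) < -\eps$. As
$\bQ^2$ is countable, a subsequence converges pointwise to a positive definite function
$\Phi$ with $\Phi(1,1) \leq -\eps$.

Let $t$ be a prime, and let $r_n$ be its exponent in $n!$. Replacing $(a,b)$ by
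$(ta,b/t)$ in the definition of $\Phi_n$ amounts to summing over $tD_n$ instead of
$D_n$. Hence
\[
\big| \Phi_n(ta,b/t) - \Phi_n(a,b) \big|
\leq \frac{|tD_n \, \triangle \, D_n|}{|D_n|} = \frac{2}{r_n+1} \ra 0.
\]
So $\Phi$ satisfies \eqref{inv} when $t$ is prime. Being even, it does so for $t = -1$
as well, and therefore for all $t \in \bQ^*$. This contradicts Proposition
\ref{rational}.
\end{proof}

\section{Weak convergence and the proof of Proposition \ref{rational}}
\label{sec:weak}

We need one standard fact, familiar from R\'enyi's work on mixing sequences \cite{Re}.

\begin{lemma}
\label{weak}
Let $(v_n)$ be a bounded sequence in a real Hilbert space, and let $\lambda \in \bR$.
If $\lim_{n} \langle v_n, v_m \rangle = \lambda$ for every $m$, then $(v_n)$ converges
weakly and $\lambda \geq 0$.
\end{lemma}

\begin{proof}
The sequence $\langle v_n, w \rangle$ converges if $w$ is one of the $v_m$, and also if
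$w$ is orthogonal to all of them. Such vectors $w$ span a dense subspace and $(v_n)$ is
bounded, so $(v_n)$ has a weak limit $v$. Now $\langle v, v_m \rangle = \lambda$ for
every $m$, and letting $m \ra \infty$ gives $\lambda = \|v\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rational}]
There are vectors $u_p$, for $p \in \bQ^2$, in a real Hilbert space such that
\[
\langle u_p, u_q \rangle = \Phi(p-q).
\]
Indeed, this formula defines a positive semi-definite form on the real vector space with
basis $(u_p)$, and we may factor out the null vectors and complete. All the $u_p$ have
the same norm. Put $\psi(c) = \Phi(c,1)$. By \eqref{inv},
\[
\Phi(a,0) = \Phi(1,0) \enskip \textrm{if $a \neq 0$}, \qand
\Phi(a,b) = \psi(ab) \enskip \textrm{if $b \neq 0$}.
\]

\emph{Step 1: $\psi(c)$ tends to a limit $L$ as $|c| \ra \infty$.}
Let $(c_n)$ be any sequence of rationals with $|c_n| \ra \infty$. For fixed $m$ and all
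large $n$,
\[
\langle u_{(c_n,0)}, u_{(c_m,0)} \rangle = \Phi(c_n - c_m,0) = \Phi(1,0).
\]
By Lemma \ref{weak}, the vectors $u_{(c_n,0)}$ converge weakly, and so the numbers
\[
\psi(c_n) = \langle u_{(c_n,0)}, u_{(0,-1)} \rangle
\]
converge. Any two such sequences $(c_n)$ can be interlaced, so the limit is the same for
all of them.

\medskip

\emph{Step 2: $\psi(1) = L \geq 0$.}
Let $p_n = (n,s_n)$ for $n \geq 1$, where $s_n = 1/n$ if $n$ is odd and $s_n = n$ if $n$
is even. For fixed $m$ and all large $n$ we have $|s_n - s_m| \geq s_m/2 > 0$, and thus,
by Step 1,
\[
\langle u_{p_n}, u_{p_m} \rangle = \psi\big((n-m)(s_n - s_m)\big) \ra L,
\quad \textrm{as $n \ra \infty$}.
\]
By Lemma \ref{weak}, we have $L \geq 0$, and the numbers
$\langle u_{p_n}, u_{(0,0)} \rangle = \psi(n s_n)$ converge. For odd $n$ they equal
$\psi(1)$. For even $n$ they equal $\psi(n^2)$, which tends to $L$. Hence
$\Phi(1,1) = \psi(1) = L \geq 0$.
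\end{proof}

\end{document}
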